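\documentclass[twoside,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ic}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\re}{{\mathsf{Re}}\,}
\newcommand{\im}{{\mathsf{Im}}\,}
\newcommand{\Oc}{O_{\mathsf{one\text{-}cut}}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Cubic Log-Gas Model and the Maximum Principle]{Topological Expansion in the Complex Cubic Log-Gas Model. A Proof by the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bleher, Dea\~no, and Yattselev that the free energy of the cubic log-gas with a complex parameter $t$ has an expansion in powers of $N^{-2}$ throughout the one-cut region, including its uniformity on unbounded sets. The second derivative of the free energy solves a Painlev\'e~II system with the small parameter $1/N$. Laplace's method describes this solution at $t=\infty$, a maximum principle carries the description to the whole region, and Cauchy estimates produce the expansion. The proof uses no equilibrium measures, S-curves, or Riemann--Hilbert problems.
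\end{abstract}

\keywords{Log-gas model, partition function, topological expansion, Painlev\'e II, maximum principle.}
\subjclass[2010]{15B52, 33C47, 34M55, 34M60}

\maketitle

\section{Introduction}\label{s:intro}

The aim of this note is to obtain by elementary means the large $N$ expansion of the partition function
\begin{equation}\label{ZN}
Z_N(t)=\int_{\Gamma^N}\prod_{1\le j<l\le N}(z_j-z_l)^2\prod_{j=1}^Ne^{-NV(z_j;t)}\,\dd z_j,
\qquad V(z;t)=-\frac{z^3}3+tz,
\end{equation}
where $t\in\C$ and the contour $\Gamma$ runs from $e^{\pi\ic}\infty$ to $e^{\pi\ic/3}\infty$. Let
\[
Z_N^G=(2\pi)^{N/2}N^{-N^2/2}\prod_{j=1}^Nj!
\]
be the same integral with $\Gamma=\R$ and $V=z^2/2$. The \emph{free energy} is
\begin{equation}\label{FN}
F_N(t)=\frac1{N^2}\log\frac{Z_N(t)}{Z_N^G}.
\end{equation}

The expansion of $F_N$ in powers of $N^{-2}$, whose coefficients count trivalent maps by genus, originates in \cite{BIPZ,BIZ}. Bleher and Dea\~no \cite{BD} established it for real $t>3\cdot2^{-2/3}$, and Bleher, Dea\~no, and Yattselev \cite[Theorem~4.3]{BDY} extended it to the whole one-cut region of the complex plane. The argument in \cite{BDY} classifies the critical graphs of a family of quadratic differentials in order to find an S-curve, and performs the nonlinear steepest descent analysis of the orthogonal polynomials on this curve. It then expands the error matrix, checks that the odd powers of $N^{-1}$ cancel, and integrates the Toda equation starting from the result of \cite{BD}. Later, Guionnet, Kozlowski, and Little \cite{GKL} used loop equations to treat any fixed one-cut regular complex polynomial potential. Their proof also starts from the S-curve, and it needs a delicate lower bound for the oscillatory integral.

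We work in the parameter plane only. The function $F_N''$ is a component of a solution of a system of two first order equations in $t$, in which the derivatives are multiplied by $1/N$. For fixed $N$ and $t\to\infty$, this solution approaches an equilibrium of the system. In the Liouville coordinate $\xi$ of the linearized system, the deviation from the equilibrium has components $A$ and $B$ with $A_\xi\approx NA$ and $B_\xi\approx-NB$. Thus $|A|$ cannot have a large maximum at a point from which one can move to the right, nor $|B|$ at a point from which one can move to the left. This keeps the deviation small on an expanding family of domains, which eventually fill out the one-cut region. The full expansion is then read off from an equation that contains only $N^{-2}$.

Most of the ingredients are known. The coordinate $\xi$ appears in \cite[Section~5.3]{BDY}, and the use of the Toda equation follows \cite{BI,BD}. The differential system is the Hamiltonian form of Painlev\'e~II. For its relation to the cubic weight see Magnus \cite{Magnus} and Barhoumi, Bleher, Dea\~no, and Yattselev \cite{BBDY}, who deduce pole-free regions for the Airy solutions of Painlev\'e~II from \cite{BDY}. Our argument runs in the opposite direction. The asymptotics for fixed $N$ is due to Dea\~no \cite{D}. The coordinate $\xi$ also underlies the Stokes geometry of Painlev\'e equations with a large parameter \cite{KT,Iwaki}, and solutions of such equations with a prescribed expansion are constructed by Borel summation in \cite{KK,Nik}. We estimate the given solution instead of constructing one. The estimate is a pointwise form of Olver's method of progressive paths \cite[Chapter~6]{Olver}, in the spirit of Jack's lemma \cite{Jack}. None of the asymptotic results just mentioned is used below.

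The note is organized in the following way.
\begin{itemize}
\item Section~\ref{s:region} describes the one-cut region, and Section~\ref{s:main} states the results.
\item Section~\ref{s:geom} proves the geometric statements.
\item Section~\ref{s:de} derives the differential system and the behavior of its solution at infinity.
\item Section~\ref{s:aa} contains the maximum principle, which is the main step.
\item Section~\ref{s:ae} deduces the topological expansion.
\end{itemize}

\section{One-Cut Region}\label{s:region}

Throughout, we write
\begin{equation}\label{notation}
t=x^2-\frac1x,\qquad s=2x^3,\qquad \sigma=\frac1s,\qquad k=\sqrt{1+\sigma},
\end{equation}
where the root is principal. The function $k$ is holomorphic, with $\re k>0$, on the set $\mathcal E=\{x:\ 2x^3\notin[-1,0]\}$. Note that $\mathcal E\cup\{\infty\}$ is simply connected and that $\dd t/\dd x=2xk^2\ne0$ on $\mathcal E$.

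We recall the definition of the one-cut region from \cite[Section~3]{BDY}. Lift to the $x$-plane the trajectories of the quadratic differential $-(1+1/s)^3\dd s^2$ that issue from $s=-1$. One of the resulting arcs, $\Delta_{\mathsf{split}}$, joins the points $-2^{-1/3}$ and $2^{-1/3}e^{\pi\ic/3}$. Two others, $\Delta^b_{\mathsf{birth}}$ and $\Delta^a_{\mathsf{birth}}$, go from these points to infinity in the directions $7\pi/6$ and $\pi/6$, respectively. Let $\Omega$ be the domain bounded by the three arcs that contains all large $x$ with $\arg x=2\pi/3$. Then $\Oc:=t(\Omega)$, and $C_{\mathsf{split}}$, $C^b_{\mathsf{birth}}$, $C^a_{\mathsf{birth}}$ are the images of the three open arcs.

The domain $\Omega$ has a simple shape in the coordinate
\begin{equation}\label{xi}
\xi=\frac23(s-2)k+\log s+2\log(1+k),\qquad \arg s:=3\left(\arg x-\frac{2\pi}3\right),
\end{equation}
where $0<\arg x<4\pi/3$. Differentiation gives
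\begin{equation}\label{dxi}
\frac{\dd\xi}{\dd s}=\frac23k^3,\qquad \frac{\dd\xi}{\dd t}=2xk.
\end{equation}
Let $H$ be the right half-plane, and let $H_+$ and $H_-$ be two copies of the left half-plane. Denote by $\mathcal R$ the surface obtained by gluing $H_+$ to $H$ along $\ic(\pi,\infty)$ and $H_-$ to $H$ along $\ic(-\infty,-\pi)$. We count the two gluing rays as part of $H$. On $\mathcal R$ there is a continuous branch of $\arg\xi$ with values in $(-3\pi/2,3\pi/2)$.

\begin{proposition}\label{prop:geom}
The function $\xi$ maps $\Omega$ conformally onto $\mathcal R$, and the map extends to a homeomorphism of the boundaries. The two corners of $\Omega$ correspond to $\xi=\pm\pi\ic$, and the rest of $\overline\Omega$ lies in $\mathcal E\cap\{0<\arg x<4\pi/3\}$. As $x\to\infty$ in $\Omega$,
\begin{equation}\label{xi-inf}
\xi\sim\frac43x^3,\qquad \arg\xi=3\left(\arg x-\frac{2\pi}3\right)+o(1).
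\end{equation}
\end{proposition}

Proposition~\ref{prop:geom} is proved in Section~\ref{s:geom}. From now on we identify $\Omega$ with $\mathcal R$ and regard functions of $t$ as functions on $\mathcal R$. A prime always means $\dd/\dd t$. (The map $t(x)$ is one-to-one on $\Omega$, so $\mathcal R$ is also identified with $\Oc$. The proofs of the expansions do not use this fact, and it follows from \eqref{gamma-exp} below, which recovers $x$ from $t$.)

Let $d=d(\xi)$ be the radius of the largest disk in $\mathcal R$ centered at $\xi$. It equals the distance from $\xi$ to $\ic[-\pi,\pi]$ on $H$, to $\ic(-\infty,\pi]$ on $H_+$, and to $\ic[-\pi,\infty)$ on $H_-$. In particular,
\begin{equation}\label{d}
|\re\xi|\le d\le|\xi|.
\end{equation}
The domains $\mathcal R_\delta:=\{d>\delta\}$, $\delta>0$, are simply connected and exhaust $\mathcal R$. By Proposition~\ref{prop:geom}, on any subset of $\mathcal R$ that keeps a positive distance from $\pm\pi\ic$ we have
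\begin{equation}\label{bounds}
|x|^{-1}+|k|+|k|^{-1}\le C,\qquad |\sigma|\le\frac C{1+|\xi|},
\end{equation}
with $C$ depending only on that distance.

\section{Main Results}\label{s:main}

\subsection{Expansion of the free energy}

Put
\begin{equation}\label{F0}
F^{(0)}=1-\frac23x^3-\frac12\log(-2x)-\frac1{12x^3},
\end{equation}
with the principal logarithm. The branch of the logarithm in \eqref{FN} is fixed by requiring that $F_N-F^{(0)}\to0$ as $t\to+\infty$, see Lemma~\ref{lem:laplace}.

\begin{theorem}\label{thm:F}
There exist functions $F^{(2g)}$, $g\ge1$, holomorphic in $x\in\mathcal E\cup\{\infty\}$ and vanishing at infinity, with the following property. For every $\delta>0$ and $K\ge1$ there is a constant $C$ such that, for all large $N$, the function $Z_N$ has no zeros in $\mathcal R_\delta$ and
\begin{equation}\label{F-exp}
\Big|F_N-\sum_{g=0}^{K-1}F^{(2g)}N^{-2g}\Big|\le CN^{-2K}\quad\text{on }\mathcal R_\delta.
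\end{equation}
As functions of $t$, all $F^{(2g)}$, $g\ge0$, are holomorphic in $\Oc$ and continue holomorphically across $C_{\mathsf{split}}$, $C^a_{\mathsf{birth}}$, and $C^b_{\mathsf{birth}}$.
\end{theorem}

In \cite[Theorem~4.3]{BDY} the expansion is uniform on the closed sets $T\subset\Oc$ for which there is $\kappa>0$ such that
\begin{equation}\label{condT}
\re\int_b^cQ^{1/2}(z)\,\dd z\le-\kappa\quad\text{for all large }t\in T\text{ with }0<\arg t<\frac\pi2,
\end{equation}
where $Q(z)=\frac14(z+x)^2\big((z-x)^2+2/x\big)$, $b$ is a simple zero of $Q$, and $c=-x$. The leading term is given there as
\begin{equation}\label{F0-BDY}
1-\frac23x^3-\frac12\log(-2x)+\int_\infty^t\!\int_\infty^\tau\left(-\frac1{2x(\varsigma)}+\frac{7x'(\varsigma)+2\varsigma x''(\varsigma)}6\right)\dd\varsigma\,\dd\tau.
\end{equation}
The next proposition, proved in Section~\ref{s:geom}, shows that Theorem~\ref{thm:F} contains that result in full.

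\begin{proposition}\label{prop:compare}
Every closed set $T\subset\Oc$ satisfying \eqref{condT} lies in some $\mathcal R_\delta$. Moreover, $(F^{(0)})''=-1/(2x)$, and \eqref{F0-BDY} is equal to $F^{(0)}$.
\end{proposition}

\begin{remark}
In \cite{BDY} the free energy is written as $N^{-2}\log Z_N$, but the constants of integration used in Section~8.4 of that paper are those of \eqref{FN}. The $t$-independent factor $Z_N^G$ has to be removed for \eqref{F-exp} to hold, since its logarithm contains the term $N\log N$.
\end{remark}

\subsection{Expansion of the recurrence coefficient}

Theorem~\ref{thm:F} is obtained by integrating the following expansion of $F_N''$, which is the recurrence coefficient $\gamma_N^2$ of Section~\ref{ss:toda}.

\begin{theorem}\label{thm:gamma}
There exist rational functions $w_g\in\sigma^{2g}\,\Q[\sigma,(1+\sigma)^{-1}]$, $g\ge1$, such that for every $\delta>0$ and $K\ge1$,
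\begin{equation}\label{gamma-exp}
F_N''=-\frac1{2x}\Big(1+\sum_{g=1}^{K-1}w_gN^{-2g}+\mathcal O\big((Nd)^{-2K}\big)\Big)
\end{equation}
uniformly on $\mathcal R_\delta$ as $N\to\infty$.
\end{theorem}

Theorems~\ref{thm:F} and~\ref{thm:gamma} are proved in Section~\ref{s:ae}. We do not address the remaining results of \cite{BDY}, such as the asymptotics of the orthogonal polynomials and the behavior on $\partial\Oc$.

\section{Geometry of the Region}\label{s:geom}

\subsection{Proof of Proposition~\ref{prop:geom}}

Cut the upper half-plane along $\ic[\pi,\infty)$, and glue an extra copy of the quadrant $\{\re\xi<0,\ \im\xi>\pi\}$ to the right bank of the cut. The result is a simply connected polygon $\mathcal P$ whose sides are $\pi\ic+(-\infty,0]$, the left bank of the cut, and $\R$. It has the angle $5\pi/2$ at the vertex $\pi\ic$, and two vertices at infinity, of openings $\pi/2$ and $\pi$. Let $f$ map the half-plane $\im s>0$ conformally onto $\mathcal P$, taking $-1,0,\infty$ to these three vertices.

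We use the Schwarz--Christoffel formula \cite[Chapter~2]{DT}: the derivative of such a map is a constant multiple of $\prod(s-s_j)^{\alpha_j-1}$, where $s_j$ are the finite preimages of the vertices and $\pi\alpha_j$ are the angles, taken with the minus sign for vertices at infinity. Its proof by reflection is not affected by $\mathcal P$ overlapping itself. Thus
\[
\frac{\dd f}{\dd s}=C(s+1)^{3/2}s^{-3/2},
\]
and $C>0$ because $f$ increases on $(0,\infty)$. At infinity $f=C(s+\frac32\log s)+\mathrm{const}+o(1)$. The two horizontal sides are at distance $\pi$, so $C=2/3$. Since $f(-1)=\pi\ic$, comparison with \eqref{xi} and \eqref{dxi} gives $f=\xi$.

Delete from $\mathcal P$ the second quadrant of the original half-plane. What remains is the first quadrant with the extra quadrant attached. The function $x=e^{2\pi\ic/3}(s/2)^{1/3}$ maps this domain conformally into the sector $2\pi/3<\arg x<\pi$. It sends the side $\pi\ic+(-\infty,0)$ onto $(-\infty,-2^{-1/3})$, and the side $(0,\infty)$ into the ray $\arg x=2\pi/3$. Reflect the extra quadrant in the first of these sides, and then reflect everything in the second. This extends $x(\xi)$ to $\mathcal R$, continuously up to the boundary. The extension is one-to-one because the four pieces go into four different sectors of opening $\pi/3$. The values $s\in(-1,0]$ belong to the deleted part, so the closure of the image lies in $\mathcal E$ except for the points $x(\pi\ic)=-2^{-1/3}$ and $x(-\pi\ic)=2^{-1/3}e^{\pi\ic/3}$. Relations \eqref{xi-inf} follow from \eqref{xi}.

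The boundary of $\mathcal R$ consists of a segment and two rays on which $\re\xi=0$, so by \eqref{dxi} their images are trajectories. The first joins $x(\pi\ic)$ to $x(-\pi\ic)$. By \eqref{xi-inf}, the other two go from these points to infinity in the directions $7\pi/6$ and $\pi/6$. They are therefore the arcs that bound $\Omega$, and $x(\mathcal R)=\Omega$. \qed

\subsection{Proof of Proposition~\ref{prop:compare}}

Let $R^2=(z-x)^2+2/x$. A primitive of $2Q^{1/2}=(z+x)R$ is
\[
\tfrac13R^3+x(z-x)R+2\log(z-x+R).
\]
Since $R(b)=0$ and $R(c)=\mp2xk$, we get $2\,\re\int_b^cQ^{1/2}\dd z=\pm\re\xi$, whichever branch and path are used. By \eqref{d}, $d\ge2\kappa$ for the points $t\in T$ covered by \eqref{condT}. For the other large $t\in T$, the relation $t\sim x^2$ keeps $\arg x$ away from $\pi/6$ and $7\pi/6$, so $d\to\infty$ by \eqref{xi-inf}. The rest of $T$ lies in a compact subset of $\Oc$. Hence $\inf_Td>0$.

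As $\dd t/\dd x=2x+x^{-2}$, we have $(F^{(0)})'=-x+1/(4x^2)$ and $(F^{(0)})''=-1/(2x)$. The identities $x^3=tx+1$ and $(2t+3/x)x'=x$ give
\[
\Big(1-\frac23x^3-\frac12\log(-2x)\Big)''=-\Big(\frac{5x+2tx'}6\Big)'=-\frac{7x'+2tx''}6.
\]
Therefore the integrand in \eqref{F0-BDY} is the second derivative of $-1/(12x^3)$, and the double integral equals $-1/(12x^3)$. \qed

\section{Differential Equations}\label{s:de}

In this section $N\ge2$ is fixed, and from now on $\ep:=1/N$. We denote by $Z_n$ and $Z_n^G$ the integrals of Section~\ref{s:intro} with $n$ variables and the same factor $N$ in the exponent, and we set $Z_0=1$.

\subsection{Behavior at infinity}

For $0<\eta<\pi/6$ let
\[
S_\eta:=\big\{x:\ |\arg x-2\pi/3|\le\pi/2-\eta\big\}.
\]

\begin{lemma}\label{lem:laplace}
As $x\to\infty$ in any $S_\eta$,
\begin{equation}\label{laplace}
\log\frac{Z_n}{Z_n^G}=nN\Big(1-\frac23x^3\Big)-\frac{n^2}2\log(-2x)+o(1)
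\end{equation}
for a suitable branch of the left-hand side. The $j$-th derivative of the error term with respect to $x$ is $o(x^{-j})$.
\end{lemma}

\begin{proof}
Substitute $z=x+\lambda y$, where $\lambda=(-2x)^{-1/2}$. Then
\[
V(z;t)=\frac23x^3-1+\frac{y^2}2+2\lambda^3y-\frac{(\lambda y)^3}3 .
\]
Take for $\Gamma$ the two rays $\arg(z-x)=7\pi/6-\eta/4$ and $\arg(z-x)=\pi/6+\eta/4$. On them $\re(\lambda y)^3\le0$. With $\vartheta=\arg x-2\pi/3$, they become the rays $\arg y=\pi+\vartheta/2-\eta/4$ and $\arg y=\vartheta/2+\eta/4$, on which $\re y^2\ge|y|^2\sin(\eta/2)$. By dominated convergence, the last two terms of $V$ can be dropped with an error $o(1)$ in the $y$-integral, uniformly in $\vartheta$. The remaining Gaussian integral equals $Z_n^G$ by Cauchy's theorem, and the substitution contributes the factor $\lambda^{n^2}$. This proves \eqref{laplace}. The last claim follows from Cauchy's estimates in $S_{\eta/2}$.
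\end{proof}

\subsection{Toda and string equations}\label{ss:toda}

The functions $Z_n$ are entire in $t$, and none of them vanishes identically by Lemma~\ref{lem:laplace}. Write $\langle f\rangle=\int_\Gamma fe^{-NV}\dd z$. By Heine's formula \cite[Chapter~2]{Szego}, for $t$ outside a discrete set there are monic polynomials $P_n=z^n+p_nz^{n-1}+\cdots$, $n\le N+1$, that are orthogonal with respect to $\langle\cdot\rangle$, with $h_n:=\langle P_n^2\rangle=Z_{n+1}/((n+1)Z_n)$. They satisfy
\[
zP_n=P_{n+1}+\beta_nP_n+\gamma_n^2P_{n-1},\qquad \beta_n=p_n-p_{n+1},\qquad\gamma_n^2=h_n/h_{n-1}.
\]
Differentiating $\langle P_n^2\rangle=h_n$ and $\langle P_nP_{n-1}\rangle=0$ in $t$, we get $\ep h_n'=-\beta_nh_n$ and $\ep p_n'=\gamma_n^2$. Hence $\ep(\log Z_N)'=p_N$, and the meromorphic functions
\begin{equation}\label{uq}
u:=\gamma_N^2=F_N'',\qquad q:=\beta_{N-1}=-\ep\big(\log(Z_N/Z_{N-1})\big)'
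\end{equation}
satisfy $\ep u'=u(q-\beta_N)$ and $\ep q'=\gamma_{N-1}^2-u$. The $z$-derivatives of $P_NP_{N-1}e^{-NV}$ and $P_{N-1}^2e^{-NV}$ integrate to zero over $\Gamma$, which gives the string equations
\[
u(\beta_N+q)=-1,\qquad u+\gamma_{N-1}^2+q^2=t.
\]
Eliminating $\beta_N$ and $\gamma_{N-1}^2$, we arrive at the system
\begin{equation}\label{system}
\ep u'=1+2uq,\qquad \ep q'=t-q^2-2u.
\end{equation}

\subsection{Deviation from the equilibrium}

The right-hand sides of \eqref{system} vanish at $u=-1/(2x)$, $q=x$. Put
\[
\partial:=\frac1{2x}\frac{\dd}{\dd t}=k\frac{\dd}{\dd\xi},\qquad
\nu:=\frac{\partial x}x=\frac\sigma{2(1+\sigma)},\qquad
\chi:=2\partial\nu+\nu^2=\frac{\sigma^2(\sigma-5)}{4(1+\sigma)^3},
\]
so that $\partial\sigma=-3\nu\sigma$. Define meromorphic functions $w$ and $v$ on $\mathcal R$ by
\begin{equation}\label{wv}
u=-\frac{1+w}{2x},\qquad q=x(1+\sigma v-\ep\nu).
\end{equation}
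Substitution into \eqref{system} gives
\begin{equation}\label{system-wv}
\left\{
\begin{aligned}
\ep\partial w&=w+\sigma v+\sigma wv,\\
\ep\partial v&=w-v-\tfrac12\sigma v^2+3\ep\nu v+\ep^2\chi/(2\sigma).
\end{aligned}
\right.
\end{equation}
By Lemma~\ref{lem:laplace}, as $x\to\infty$ in $S_\eta$,
\[
(\log Z_n)'=-x\,\frac{nN+n^2\sigma/2+o(\sigma)}{1+\sigma}.
\]
Together with \eqref{uq}, this yields $q=x(1-\ep\nu+o(\sigma))$ and $F_N'=-x+\mathcal O(x^{-2})$. Differentiating the latter, we get $u=-(1+\mathcal O(\sigma))/(2x)$. Thus, for each fixed $N$,
\begin{equation}\label{decay}
w\to0\quad\text{and}\quad v\to0\quad\text{as }x\to\infty\text{ in any }S_\eta.
\end{equation}
No uniformity in $N$ or $\eta$ will be needed in \eqref{decay}.

\section{Asymptotic Analysis}\label{s:aa}

We now derive the key estimate from \eqref{system-wv} and \eqref{decay}.

\begin{proposition}\label{prop:key}
For every $\delta>0$ there is a constant $C$ such that, for all large $N$, the functions $w$ and $v$ are holomorphic in $\mathcal R_\delta$ and satisfy $|w|+|v|\le C\ep^2$ there.
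\end{proposition}

Fix $\delta\in(0,1)$. In the rest of this section all constants, including those in $\mathcal O$-terms, depend only on $\delta$.

\subsection{Domains}

In the coordinate $\zeta=\xi-\pi\ic$, the part $H\cup H_+$ of $\mathcal R$ is the plane cut along the negative imaginary half-axis. For $\eta\in(0,1)$ put
\[
U_\eta:=\Big\{\zeta=\ic\delta+X-\ic y:\ y>0,\ -\eta y-\frac{\delta y}{1+y}<X<\delta y\Big\},\qquad D:=\C\setminus U_\eta .
\]
The set $U_\eta$ is open and convex, and it contains the cut together with its endpoint $0$. Hence $rD\subset D$ for $r\ge1$. The bounds \eqref{bounds} hold on $D$ with a constant independent of $\eta$. Since $\eta>0$, \eqref{xi-inf} and \eqref{decay} show that $w,v\to0$ at infinity in $D$.

\begin{lemma}\label{lem:directions}
Let $r\ge1$ and $\zeta\in rD$. There are numbers $\tau_\pm$ such that $\zeta+\varrho\tau_\pm\in rD$ for all small $\varrho\ge0$, and
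\[
|\tau_\pm|\le3,\qquad \re\tau_+\ge\frac{\delta}{(2+|\zeta|)^2},\qquad \re\tau_-\le-\delta.
\]
\end{lemma}

\begin{proof}
Directions that work for $\zeta\in D$ also work for $r\zeta\in rD$, so we may assume that $r=1$. At interior points take $\tau_\pm=\pm1$. On the right side of $U_\eta$ take $\tau_+=1$ and the tangent vector $\tau_-=\ic-\delta$. On the left side take $\tau_-=-1$ and the tangent vector $\tau_+=\ic+\eta+\delta(1+y)^{-2}$, and note that $1+y\le2+|\zeta|$. The tangent lines lie in $D$ by convexity.
\end{proof}

\subsection{Diagonalization}

Define
\[
A:=w+(k-1)v-\sigma w(w-v),\qquad B:=w-(k+1)v .
\]
The linear terms diagonalize the linear part of \eqref{system-wv}. The quadratic term is a step of the Poincar\'e normal form. It gains a factor $\sigma$ in the error below, which compensates for the smallness of $\re\tau_+$.

\begin{lemma}\label{lem:diag}
At the points of $D$ where $|w|+|v|\le1$, we have
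\begin{equation}\label{AB}
\ep\frac{\dd A}{\dd\zeta}=A+\mathcal O(\sigma^2\rho^2),\qquad
\ep\frac{\dd B}{\dd\zeta}=-B+\mathcal O(\rho^2),\qquad \rho:=|w|+|v|+\ep.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{bounds}, $k-1$ and $\nu$ are $\mathcal O(\sigma)$, while $\partial\sigma$, $\partial k$, and $\chi$ are $\mathcal O(\sigma^2)$. The second equation in \eqref{system-wv} therefore reads $\ep\partial v=w-v+\mathcal O(\sigma\rho^2)$. Since $\sigma=k^2-1$, it follows that
\begin{align*}
\ep\partial B&=-kB+\mathcal O(\sigma\rho^2),\\
\ep\partial\big(w+(k-1)v\big)&=k\big(w+(k-1)v\big)+\sigma wv+\mathcal O(\sigma^2\rho^2).
\end{align*}
Furthermore, $\ep\partial w=w+\mathcal O(\sigma\rho)$ and $\ep\partial(w-v)=v+\mathcal O(\sigma\rho)$, so that
\[
\ep\partial\big(\sigma w(w-v)\big)=k\sigma w(w-v)+\sigma wv+\mathcal O(\sigma^2\rho^2).
\]
Subtracting the last two formulas gives $\ep\partial A=kA+\mathcal O(\sigma^2\rho^2)$. It remains to divide by $k$.
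\end{proof}

\subsection{Maximum principle}

For $r\ge1$ set
\[
M(r):=\sup_{rD}\big(|w|+|v|\big)\in[0,\infty].
\]

\begin{lemma}\label{lem:max}
There is $C_0\ge1$, depending only on $\delta$, such that $M(r)\le1$ implies $M(r)\le C_0(M(r)+\ep)^2$.
\end{lemma}

\begin{proof}
Write $m=M(r)+\ep$. The functions $A$ and $B$ have no poles on the closed set $rD$ and tend to zero at infinity, so their moduli attain maxima on $rD$. Let $|A|$ attain a positive maximum at $\zeta$. The derivative of $\log|A|$ in the direction $\tau_+$ cannot be positive there. Hence, by \eqref{AB},
\[
0\ge\re\left(\frac{\ep\tau_+}{A}\frac{\dd A}{\dd\zeta}\right)\ge\re\tau_+-\frac{C|\sigma|^2m^2}{|A|}.
\]
By Lemma~\ref{lem:directions} and \eqref{bounds}, $|\sigma|^2=\mathcal O(\re\tau_+)$. Therefore $\max|A|=\mathcal O(m^2)$. The same argument with $\tau_-$ gives $\max|B|=\mathcal O(m^2)$. The lemma now follows from the identities
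\[
2kv=A-B+\sigma w(w-v),\qquad w=B+(k+1)v.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}

Let $N>4C_0$. If $M(r)\le1/(4C_0)$, then Lemma~\ref{lem:max} gives $M(r)\le M(r)/2+2C_0\ep^2$. Thus $M$ takes no values in the nonempty interval $\big(4C_0\ep^2,1/(4C_0)\big]$.

Extend the function $(r,\zeta)\mapsto|w(r\zeta)|+|v(r\zeta)|$ by zero to the points where $r=\infty$ or $\zeta=\infty$. Since $w$ and $v$ are meromorphic and tend to zero at infinity in $D$, the result is a continuous map from the compact set $[1,\infty]\times(D\cup\{\infty\})$ to $[0,\infty]$. Hence $M$ is continuous on $[1,\infty]$, and $M(\infty)=0$. As $M$ cannot cross the omitted interval, $M(1)\le4C_0\ep^2$.

The constant $C_0$ does not depend on $\eta$. Letting $\eta\to0$, we obtain $|w|+|v|\le4C_0\ep^2$ outside the closure of the set $U_0$ that corresponds to $\eta=0$. The points of $\overline{U_0}$ that lie in $H_+$, or in $H$ with $\im\xi\ge0$, have $d\le6\delta$. So the bound holds on the part of $\mathcal R_{6\delta}$ where $\arg\xi\ge0$. The mirror image of $D$ in the real $\xi$-axis lies in $H\cup H_-$, and the same proof applies to it and covers the other part. Since $\delta$ was arbitrary, the proposition follows. \qed

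\section{Asymptotic Expansions}\label{s:ae}

\subsection{Recurrence coefficient}

Let us prove Theorem~\ref{thm:gamma}. We say that a sequence of functions $f=f_N$ belongs to $\mathcal B_j$ if, for every $\delta>0$ and all large $N$, it is holomorphic in $\mathcal R_\delta$ and satisfies $|f|\le C(\delta)(\ep/d)^j$ there. Then
\[
\mathcal B_{j+1}\subset\mathcal B_j,\qquad \mathcal B_i\mathcal B_j\subset\mathcal B_{i+j},\qquad \ep\partial\,\mathcal B_j\subset\mathcal B_{j+1}.
\]
The last inclusion is Cauchy's estimate in the disk of radius $d/2$, which lies in $\mathcal R_{\delta/2}$ when its center is in $\mathcal R_\delta$. By \eqref{d} and \eqref{bounds}, $\sigma,(1+\sigma)^{-1}\in\mathcal B_0$ and $\ep\sigma\in\mathcal B_1$. In particular, $\ep^2\chi\in\mathcal B_2$.

Elimination of $q$ from \eqref{system} gives $\ep^2\big(2uu''-(u')^2\big)=4tu^2-8u^3-1$. In terms of $w$ this is
\begin{equation}\label{P34}
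w\big(2+w+2\sigma(1+w)^2\big)=L(w),
\end{equation}
where
\[
L(w):=2(1+w)(\ep\partial)^2w-(\ep\partial w)^2-\ep^2\chi(1+w)^2.
\]
By Proposition~\ref{prop:key}, $w\in\mathcal B_0$, and so $L(w)\in\mathcal B_2$. By the same proposition, the second factor on the left of \eqref{P34} is $2k^2+\mathcal O(\ep^2)$. Hence $w\in\mathcal B_2$. Rewrite \eqref{P34} as
\[
w=\Phi(w):=\frac{L(w)-w^2(1+4\sigma+2\sigma w)}{2(1+\sigma)}.
\]
Each term of $\Phi(w)$ contains two factors $\ep\partial$, the factor $\ep^2\chi$, or the factor $w^2$. Consequently,
\begin{equation}\label{contraction}
f_1,f_2\in\mathcal B_2,\quad f_1-f_2\in\mathcal B_j\quad\Longrightarrow\quad\Phi(f_1)-\Phi(f_2)\in\mathcal B_{j+2}.
\end{equation}

Let $\mathcal A$ be the ring of polynomials in $\ep\sigma$ with coefficients in $\Q[\sigma,(1+\sigma)^{-1}]$. A term of degree $j$ in $\ep$ belongs to $\mathcal B_j$. Since $\partial\sigma=-3\sigma^2/(2+2\sigma)$, the operator $\ep\partial$ preserves $\mathcal A$. So $\Phi$ preserves the set of elements of $\mathcal A$ that are even in $\ep$.

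We show by induction on $K$ that
\[
w-W_K\in\mathcal B_{2K}\quad\text{for some}\quad W_K=\sum_{g=1}^{K-1}w_g\ep^{2g}\in\mathcal A,
\]
with $w_g$ independent of $K$. For $K=1$ this says that $w\in\mathcal B_2$. If it holds for some $K$, then $w-\Phi(W_K)\in\mathcal B_{2K+2}$ by \eqref{contraction}. The difference $\Phi(W_K)-W_K$ thus belongs to $\mathcal B_{2K}$. Being a polynomial in $\ep^2$, it is divisible by $\ep^{2K}$. Let $w_K$ be its coefficient of $\ep^{2K}$. The higher terms belong to $\mathcal B_{2K+2}$, so $w-W_{K+1}\in\mathcal B_{2K+2}$. In view of \eqref{uq} and \eqref{wv}, this proves Theorem~\ref{thm:gamma}. \qed

\subsection{Free energy}

Finally, we prove Theorem~\ref{thm:F}. For $g\ge1$, the function $-w_g/(2x)$ is holomorphic in $\mathcal E$ and is $\mathcal O(x^{-6g-1})$ at infinity. Since $\dd t=(2x+x^{-2})\dd x$ and $\mathcal E\cup\{\infty\}$ is simply connected, we can integrate it twice with respect to $t$, starting from $x=\infty$. This defines a function $F^{(2g)}$, holomorphic in $\mathcal E\cup\{\infty\}$, with
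\[
(F^{(2g)})''=-\frac{w_g}{2x},\qquad F^{(2g)}=\mathcal O(x^{3-6g}).
\]
The three open boundary arcs of $\Omega$ lie in $\mathcal E\setminus[0,\infty)$, where $\dd t/\dd x\ne0$. Hence these functions and $F^{(0)}$ continue across the corresponding arcs of the $t$-plane.

At a zero of $Z_N$ the function $u=F_N''$ would have a double pole. By Proposition~\ref{prop:key}, $Z_N$ therefore has no zeros in $\mathcal R_\delta$ for large $N$, and $F_N$ is holomorphic in this simply connected domain. Put
\[
E_K:=F_N-\sum_{g=0}^{K-1}F^{(2g)}\ep^{2g}.
\]
By Theorem~\ref{thm:gamma} and Proposition~\ref{prop:compare}, $E_K''\in\mathcal B_{2K}$. By Lemma~\ref{lem:laplace}, for each fixed $N$ both $E_K$ and $tE_K'$ tend to zero as $x\to\infty$ in $S_{\pi/12}$.

Given $\xi\in\mathcal R_\delta$, consider the horizontal ray $\xi+r$ if $\xi\in H$, or $\xi-r$ if $\xi\in H_\pm$, where $r\ge0$. Let $t_r$ be the corresponding value of $t$. Along the ray $d\ge\max(\delta,r)$, and $\arg x$ tends to $\pi/3$, $2\pi/3$, or $\pi$, so the ray eventually lies in $S_{\pi/12}$. Moreover, $|\dd t_r/\dd r|=|2xk|^{-1}$ is bounded by \eqref{bounds}. For $K\ge2$, integration by parts now gives
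\[
|E_K(t_0)|=\left|\int_{r=0}^\infty(t_r-t_0)E_K''(t_r)\,\dd t_r\right|
\le C\ep^{2K}\int_0^\infty\frac{r\,\dd r}{\max(\delta,r)^{2K}}=\mathcal O(\ep^{2K}),
\]
uniformly in $\xi\in\mathcal R_\delta$. The case $K=1$ follows from the case $K=2$, since $F^{(2)}$ is bounded on $\mathcal R_\delta$. This establishes \eqref{F-exp} and completes the proof of Theorem~\ref{thm:F}. \qed

\end{document}
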